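\documentclass{article}
\usepackage{amsmath,amssymb}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fv{{\mathfrak v}}
\def\fz{{\mathfrak z}}
\def\su{{\mathfrak{su}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\def\qed{$~\hfill\square$\medskip}

\newtheorem       {teor}{Theorem}
\newtheorem{prop} [teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}  [teor]{Corollary}

\begin{document}
\begin{center}
\Large{Incomplete light-like geodesics and the completeness
of~invariant metrics on Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We describe the structure of a connected Lie group on which every
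left-invariant Lorentzian metric is light-like complete.
For real algebraic groups, and more generally for splittable groups,
we obtain a dichotomy. Either some left-invariant Lorentzian metric
has an incomplete light-like geodesic, or the Lie algebra belongs to an
explicit class, and then every homogeneous pseudo-Riemannian manifold
of the group is complete. For an arbitrary connected Lie group $G$, this
class is characterized by the linear growth of the adjoint representation,
and also by the completeness of all left-invariant metrics on $G\times G$.
We give a group of dimension 5 outside this class
all of whose left-invariant metrics are complete.
These results answer three questions of Elshafei, Ferreira, S\'anchez and Zeghib.
\end{abstract}
\bigskip

\noindent
{\bf MSClassification:} {22E60, 53C22, 53C30, 53C50}

\section{Introduction}
Let $G$ be a connected Lie group with the Lie algebra $\fg$.
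A left-invariant pseudo-Riemannian metric on $G$ is given by a nondegenerate
quadratic form $Q$ on $\fg^*$. It is {\it Lorentzian} if $Q$ has exactly one
negative square. For $\xi\in\fg^*$, we define $\xi^\sharp\in\fg$ by
$\eta(\xi^\sharp)=Q(\eta,\xi)$. Geodesics are described by the classical
{\it Euler equation} (see \cite{A}, \cite{BM}).
\begin{lemma}\label{euler}
A curve $\gamma$ with $\gamma(0)=1$ and $\gamma^{-1}\gamma'=\xi^\sharp$
is an affinely parametrized geodesic if and only if
\begin{equation}\label{E}
\xi'=\xi\circ\ad\xi^\sharp .
\end{equation}
In this case $\xi(t)=\xi(0)\circ\Ad\gamma(t)$, the value $Q(\xi)$ is constant,
and $\gamma$ and $\xi$ have the same maximal interval of definition.
\end{lemma}
If $\xi_0\circ\ad\xi_0^\sharp=k\xi_0$, then $\xi_0/(1-kt)$ solves (\ref{E}).
The geodesic is then {\it homogeneous}, that is, it runs along a one-parameter
subgroup. For $k\neq0$ it is light-like and incomplete, see \cite{DK}, \cite{BM}.
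Light-like homogeneous geodesics were studied in connection with Penrose limits
in \cite{P}, and Du\v sek \cite{D} proved that they exist in all homogeneous
Lorentzian manifolds of even dimension.
Those with $k\ne0$ are the simplest cause of incompleteness, but not
the only one. This leads to a basic problem: {\it which Lie groups have only
complete invariant metrics, as all groups do in Riemannian geometry?}

This property holds for compact groups \cite{M}, for 2-step nilpotent groups
\cite{G} and for the motion group of the Euclidean plane \cite{BM}.
Incomplete metrics were found on a 3-step nilpotent group \cite{G},
on noncompact semisimple groups \cite{EFR} and, recently,
on all non-unimodular groups of dimension 3 \cite{CF}.
The unimodular groups of dimension 3 were treated in \cite{BM}.

The closest earlier work is the paper \cite{EFSZ} by Elshafei, Ferreira,
S\'anchez and Zeghib. Let $|x|$ be the distance of $x\in G$ from the identity
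in a left-invariant Riemannian metric. A {\it primary bound} is an estimate
$\|\Ad x\|\le\varphi(|x|)$, where $\varphi$ is positive, continuous and
$\int^\infty dr/\varphi(r)=\infty$. The group has {\it linear growth}
if $\varphi$ can be taken affine. It was proved in \cite{EFSZ} that linear growth
implies the completeness of all left-invariant metrics. It was also proved there
that linear growth holds for the subgroups of products of compact groups,
2-step nilpotent groups and certain groups acting by Euclidean motions.
Three questions were left open: (a) is this list of groups of linear growth
complete, (b) can a group need a nonlinear primary bound, and
(c) is there a group without a primary bound
whose left-invariant metrics are all complete?

In the present paper we prove necessary conditions for completeness
in all dimensions. They lead to the Lie algebras of the form
\begin{equation}\label{form}
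\fg=(\fs\oplus\fc)\ltimes E,\qquad
E=E_0\oplus W_{\alpha_1}\oplus\dots\oplus W_{\alpha_m}.
\end{equation}
Here $\fs$ is compact semisimple, $\fc$ is nilpotent of step at most 2,
$E$ is an abelian ideal, and $\fs\oplus\fc$ acts on the Euclidean space $E_0$
by skew-symmetric operators. Any of these spaces may be zero.
Each $\alpha_j\in\fc^*$ is nonzero and vanishes on $[\fc,\fc]$.
The module $W_\alpha$ is $\mC^2$, on which $\fs$ acts trivially
and $T\in\fc$ acts as $\alpha(T)A$, where
\[
A=\begin{pmatrix} i&1\\ 0&i\end{pmatrix}.
\]
We call $\fg$ {\it tame} if it has the form (\ref{form}) with $m=0$.

As the main result we show that {\it any connected Lie group whose Lie algebra
is not of the form {\rm(\ref{form})} has a left-invariant Lorentzian metric
with an incomplete light-like geodesic.}
This solves the problem for all {\it splittable} groups,
namely those for which $\ad\fg$ contains the nilpotent Jordan parts
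of its elements. They include the identity components of real algebraic groups.
For these groups, the answer is the class of tame algebras, both for Lorentzian
metrics and for metrics of arbitrary signature.
For arbitrary connected groups, we answer the three questions:
the list in (a) is complete up to local isomorphism, the answer to (b) is negative
and the answer to (c) is positive.
For some non-splittable algebras (\ref{form}) of dimension at least 8,
completeness remains undecided. They are specified at the end of the paper.

\section{Construction of incomplete geodesics}
We fix a real number $e$. The case $e=0$ corresponds to light-like geodesics.
We call a Lie algebra {\it singular} if, for some Lorentzian form $Q$,
equation (\ref{E}) has an incomplete solution with $Q(\xi)=e$.
Zero is counted among the imaginary numbers, and $C$, $c$ denote
positive constants.

\begin{lemma}\label{her}
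If a quotient of $\fg$ is singular, or if $\fg$ has a singular subalgebra
$\fh$ with an $\ad\fh$-invariant complement, then $\fg$ is singular.
\end{lemma}
{\it Proof.}
In both cases $\fg=\fh\oplus\fp$ as a vector space, where $\fp$ is the ideal
or the invariant complement. We extend the given form on $\fh^*$ orthogonally
by a positive definite form on $\fp^*$. For $\xi\in\fh^*$ we have
$\xi^\sharp\in\fh$, and $[\fh,\fp]\subset\fp$.
Hence (\ref{E}) preserves $\fh^*$ and restricts there to the Euler equation
of the smaller algebra.
\qed

\begin{prop}\label{aa}
Let $\fg=\mR T\ltimes E$ with $E$ abelian and let $D=\ad T|_E$.
If all eigenvalues of $D$ are imaginary and all its complex Jordan blocks
have size at most $2$, then all left-invariant metrics, of any signature,
are complete. Otherwise $\fg$ is singular.
\end{prop}
{\it Proof.}
Let $\alpha(T)=1$ and $\alpha(E)=0$. We put $\tau=\xi(T)$, $\eta=\xi|_E$
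and $\xi^\sharp=\theta'T+v$ with $v\in E$. Equation (\ref{E}) gives
\begin{equation}\label{aaeq}
\eta=\eta_0\circ\exp(\theta D),\qquad \theta'=Q(\alpha,\xi),\qquad
\tau'=-\eta(Dv).
\end{equation}
In the first case $|\eta|\le C(1+|\theta|)$. The expression
$Q(\alpha,\xi)^2-Q(\alpha)Q(\xi)$ does not change if a multiple of $\alpha$
is added to $\xi$, so it is a quadratic form in $\eta$.
Because $Q(\xi)$ is constant, $|\theta'|\le C(1+|\theta|)$.
Thus $\eta$ is bounded on bounded intervals, and so is $\tau$,
since $|\tau'|\le C|\eta|(|\tau|+|\eta|)$.

In the second case, after changing the sign of $T$ if necessary,
there is $\eta_0$ such that $|\eta_0\circ\exp(\theta D)|\ge c\theta^2$
for all large $\theta$. We take $Q=-\tau^2+|\eta|^2$ and start at a large
value of $\theta$, with $\tau<0$ and $Q(\xi)=e$.
Then $\theta'=(|\eta|^2-e)^{1/2}\ge c\theta^2/2$,
and the solution blows up in finite time.
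\qed

\begin{prop}\label{exact}
Let $X,T\in\fg$ and $\xi_0\in\fg^*$ satisfy $(\ad X)^3=0$ and
\[
\xi_0\circ\ad T=0,\quad \xi_0(X)=0,\quad \xi_0(T)=e,\quad \xi_0([X,[X,T]])=-2.
\]
Then $\fg$ is singular.
\end{prop}
{\it Proof.}
We consider the quadratic polynomials $\xi(s)=\xi_0\circ\exp(s\ad X)$ and
$Y(s)=\exp(-s\ad X)T+s^2X$. They satisfy
\[
\xi(s)\bigl(Y(r)\bigr)=e-(s-r)^2 .
\]
The matrix of coefficients of the right-hand side is symmetric
with the signature $(+,+,-)$. Hence the covectors $\xi(s)$ span a 3-dimensional
space $U$, and $\xi(s)\mapsto Y(s)$ extends to a linear map which defines
a Lorentzian form on $U$. The annihilator of all $Y(s)$ is a complement of $U$.
We declare it positive definite and orthogonal to $U$.
Then $\xi(s)^\sharp=Y(s)$ and $Q(\xi(s))=e$.
From $\xi_0\circ\ad T=0$ we obtain
$\xi(s)\circ\ad Y(s)=s^2\,d\xi/ds$.
Thus $\xi(s(t))$ solves (\ref{E}) if $s'=s^2$.
\qed

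The remaining constructions pass from a self-similar solution of the leading
part of (\ref{E}) to a true solution. This method is known from the works
of Kuznetsov \cite{Ku} and of Kozlov and Furta \cite{KF}.
We prove the version which we need. It allows a rapidly rotating component $w$.

\begin{lemma}\label{ode}
Let $\Phi$, $\Psi$ be smooth near $(x_0,0,0)\in\mR^p\times\mR^q\times\mR$,
where $q\ge0$, and let $\Phi(x_0,0,0)=0$. Let $a$ be a smooth function
with $a(x_0)\ne0$ and let $J$ be an invertible skew-symmetric matrix.
Then the system
\[
\dot x=\Phi(x,w,\varepsilon),\qquad
\dot w=\varepsilon^{-1}a(x)Jw+\Psi(x,w,\varepsilon),\qquad
\varepsilon=\exp(-\sigma),
\]
has a solution which tends to $(x_0,0)$ as the time $\sigma$ tends to $\infty$.
\end{lemma}
{\it Proof.}
Suppose that $\Psi(x,0,\varepsilon)=\varepsilon^jh(x,\varepsilon)$ with $h$ smooth,
which is true for $j=0$. We substitute $w=\tilde w+\varepsilon^{j+1}b$,
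where $b=-(aJ)^{-1}h$. The system keeps its form, with
\[
\tilde\Psi=\Psi(x,w,\varepsilon)-\Psi(x,0,\varepsilon)
-\varepsilon^{j+1}\bigl(\partial_xb\cdot\Phi
-\varepsilon\partial_\varepsilon b-(j+1)b\bigr).
\]
For $\tilde w=0$ this is divisible by $\varepsilon^{j+1}$.
The substitution does not change $\Phi$ at $\varepsilon=0$, and for $j\ge1$
it does not change $\Psi$ there either. After the first substitution, we choose
$L$ larger than the norm of the derivative of $(\Phi,\Psi)$ in $(x,w)$
at $(x_0,0,0)$, and we continue until $j>L$.
Now $(\Phi,\Psi)$ is $L$-Lipschitz in $(x,w)$ near $(x_0,0,0)$, and
$|\Psi(x,0,\varepsilon)|\le C\varepsilon^j$.

The vector field $(\Phi(x,0,\varepsilon),-\varepsilon)$ vanishes at $(x_0,0)$.
The form $d\varepsilon$ is an eigenvector of the transposed linearization
with the eigenvalue $-1$, so it does not vanish on the tangent space
of the stable manifold. This manifold therefore contains points with
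$\varepsilon>0$. We obtain a solution $x_1(\sigma)\to x_0$ of the equation
$\dot x=\Phi(x,0,\exp(-\sigma))$.

Let $(x,w)$ be the solution of the full system with the value $(x_1(\sigma_1),0)$
at a large time $\sigma_1$, and let $\delta=|(x-x_1,w)|$.
Because $J$ is skew-symmetric, $|\dot\delta|\le L\delta+C\exp(-j\sigma)$
almost everywhere. Integration backwards gives
\[
\delta(\sigma)\le \frac{C}{j-L}\exp(-j\sigma),\qquad \sigma_0\le\sigma\le\sigma_1 .
\]
Here $\sigma_0$ is chosen, independently of $\sigma_1$, so large that this bound
keeps the solution in our neighbourhood. As $\sigma_1\to\infty$, a subsequence
of the values at $\sigma_0$ converges. The limit solution satisfies the same bound
for all $\sigma\ge\sigma_0$.
\qed

We apply the lemma as follows. For $t<0$ we put $\rho=-1/t$,
$\sigma=\log\rho$ and $\varepsilon=1/\rho$. To give a coordinate $y$ the
{\it weight} $k$ means to write $y=\rho^k\hat y$. Then
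\begin{equation}\label{scal}
d\hat y/d\sigma=-k\hat y+\rho^{-k-1}y'.
\end{equation}
By $O_k$ we denote $\rho^k$ times a smooth function of $\varepsilon$
and of the scaled coordinates. If a scaled coordinate of positive weight
has a nonzero limit, the solution blows up at $t=0$.

Further, let $\fg=\mR T\oplus\mR X\oplus\fp$ as a vector space.
We choose a Euclidean product on $\fp$, for which the summands of $\fp$
indicated below are orthogonal. We put $\tau=\xi(T)$, $u=\xi(X)$ and we denote by
$P\in\fp$ the vector dual to $\xi|_\fp$. The {\it adapted} Lorentzian form is
\[
Q(\xi)=2\tau u+|P|^2,\qquad \xi^\sharp=\tau X+uT+P.
\]
On the level $Q=e$, for $\tau\neq0$, we eliminate $u=(e-|P|^2)/(2\tau)$.
Linear forms on a summand are extended by zero to the other summands.

\begin{prop}\label{basic}
If some operator $\ad X$ has a nonzero real eigenvalue,
or if $\fg$ is nilpotent of step at least $3$, then $\fg$ is singular.
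\end{prop}
{\it Proof.}
In the first case we may assume $\xi_0\circ\ad X=\xi_0\neq0$, so $\xi_0(X)=0$.
We take the adapted form with $\xi_0(T)=1$ and $\xi_0(\fp)=0$.
Then $\rho\xi_0$ solves (\ref{E}); this is the light-like homogeneous geodesic
from the Introduction. If all weights are 1, the scaled system
at $\varepsilon=0$ does not depend on $e$, so it vanishes at $\xi_0$.
Lemma \ref{ode} applies with $q=0$.

In the second case we pass to a quotient of step 3. We write
$\fg=\fg_1\oplus\fg_2\oplus\fg_3$ with $\fg_2\oplus\fg_3=[\fg,\fg]$ and
$\fg_3=[\fg,[\fg,\fg]]$. There is $X$ with $(\ad X)^2\ne0$, since otherwise
$[X,[Y,Z]]$ would be alternating and hence zero by the Jacobi identity.
We may take $X\in\fg_1$. We choose $\zeta_0\in\fg_3^*$ such that
$\kappa_0=\zeta_0\circ(\ad X)^2|_{\fg_1}$ is nonzero, and we put
$\eta_0=\zeta_0\circ\ad X|_{\fg_2}$. Let $T\in\fg_1$, $\kappa_0(T)=1$,
$\ker\kappa_0=\mR X\oplus\fp_1\subset\fg_1$ and $\fp=\fp_1\oplus\fg_2\oplus\fg_3$.
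We give the restrictions $\kappa,\eta,\zeta$ of $\xi$ to $\fg_1,\fg_2,\fg_3$
the weights $2,1,0$. If $Y$ is the $\fg_1$-component of $\xi^\sharp$ for the
adapted form, then
\[
\kappa'=\eta\circ\ad Y|_{\fg_1}+O_2,\qquad
\eta'=\zeta\circ\ad Y|_{\fg_2},\qquad \zeta'=0 .
\]
At $(\hat\kappa,\hat\eta,\hat\zeta)=(2\kappa_0,2\eta_0,\zeta_0)$,
$\varepsilon=0$, we have $\rho^{-2}Y=2X$ and the right-hand sides (\ref{scal})
vanish. Lemma \ref{ode} applies with $q=0$.
\qed

\begin{prop}\label{quad}
Let $\fg=\fk\ltimes\fn$, where $\fk$ is $\mR$ or $\su(2)$ and $\fn$ is nilpotent
of step at most $2$. If $(\ad X)^2\neq0$ on $\fg$ for some $X\in\fn$,
then $\fg$ is singular.
\end{prop}
{\it Proof.}
The operator $(\ad X)^2$ vanishes on $\fn$ and maps $\fk$ into the ideal
$\fz=[\fn,\fn]$. Since $X\notin\fz$, we can write $\fn=\mR X\oplus\fv\oplus\fz$.
We choose $\zeta_0\in\fz^*$ with $\kappa_0=\zeta_0\circ(\ad X)^2|_\fk\ne0$
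and we put $\eta_0=\zeta_0\circ\ad X|_\fv$. Then $\eta_0\circ\ad X|_\fk=\kappa_0$.
Let $T\in\fk$, $\kappa_0(T)=1$ and $\fk_1=\ker\kappa_0\subset\fk$.
We take the adapted form with $\fp=\fk_1\oplus\fv\oplus\fz$.

Let $\omega$ be the $\fk_1$-component of $\xi^\sharp$, and let $\eta=\xi|_\fv$,
$\zeta=\xi|_\fz$. We give $\tau,\omega,\eta,\zeta$ the weights $2,1,1,0$.
Then $u=O_0$, and (\ref{E}) reads
\begin{align*}
\tau'&=\tau\,\eta([X,T])+\tau\,\kappa_0([\omega,T])+O_2,\\
\eta'&=(\tau\,\zeta\circ\ad X+\eta\circ\ad\omega)|_\fv+O_1,\\
\zeta'&=\zeta\circ\ad\omega|_\fz+O_0,\\
\omega'&=\tau(J\omega+B\eta)+O_2,
\end{align*}
where $\langle J\omega,Y\rangle=\kappa_0([\omega,Y])$ and
$\langle B\eta,Y\rangle=\eta([X,Y])$ for $Y\in\fk_1$.
We have $B\eta_0=0$. For $\fk=\mR$, the variable $\omega$ is absent.
For $\fk=\su(2)$, the plane $\fk_1$ is not a subalgebra,
so the skew-symmetric operator $J$ is invertible.

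We replace $\omega$ by $w=\omega+J^{-1}B\eta$, which has the weight 1
and satisfies $w'=\tau Jw+O_2$. The scaled system has the form
from Lemma \ref{ode}, with $x=(\hat\tau,\hat\eta,\hat\zeta)$ and $a=\hat\tau$.
At $x_0=(2,2\eta_0,\zeta_0)$, $\hat w=0$, we have $\hat\omega=0$ and hence
$\Phi(x_0,0,0)=(-4+4,\,-2\eta_0+2\eta_0,\,0)=0$.
\qed

The next proposition is the key step. Its last case needs a solution
which spirals while it blows up.

\begin{prop}\label{rank1}
Let $\fg=\fk\ltimes\fn$ be nonsingular, where $\fk$ is $\mR$ or $\su(2)$
and $\fn$ is nilpotent. Then $[\fn,[\fn,\fg]]=0$.
For each $Y\in\fg$, the eigenvalues of $\ad Y$ are imaginary, and the Jordan
blocks of $\ad Y|_{[\fn,\fg]}$ with nonzero eigenvalues have size at most $2$.
\end{prop}
{\it Proof.}
Let $0\ne T\in\fk$ and $D=\ad T|_\fn$. The eigenvalues of $D$ are imaginary.
For $\su(2)$ this is clear. For $\fk=\mR$ it follows from Proposition \ref{aa}
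for $\fg/[\fn,\fn]$, because they are sums of eigenvalues on $\fn/[\fn,\fn]$.
The eigenvalues of $\ad Y$ depend only on $Y$ modulo $\fn$,
so they are imaginary too.

Let $\fn=\fn_0\oplus V$ be the Fitting decomposition: $D$ is nilpotent on $\fn_0$
and invertible on $V$. The nilpotent subalgebra $\mR T+\fn_0$ is the Fitting
null component of $\ad T$, so it has an invariant complement.
By Lemma \ref{her} and Proposition \ref{basic}, its step is at most 2.

Suppose that $I=[\fn,[\fn,\fg]]\neq0$ and that $\fg$ has the least dimension
among such examples. By Lemma \ref{her}, each nonzero ideal of $\fg$ contained
in $\fn$ contains $I$. Hence $I$ is a minimal ideal and it is central in $\fn$.
From $V=DV$ we get $[\fn,V]\subset I$. Therefore
$[\fn,\fn]\subset[\fn_0,\fn_0]+I$ and $[V,[\fn_0,\fn_0]]\subset[\fn_0,I]=0$,
so $\fn$ has step at most 2. Proposition \ref{quad} now gives $[X,DX]=0$ on $\fn$,
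that is,
\begin{equation}\label{sym}
[DX,Y]=[X,DY],\qquad X,Y\in\fn .
\end{equation}
This holds for all $T\in\fk$. The commutator of two operators with the property
(\ref{sym}) satisfies (\ref{sym}) with the opposite sign. For $\fk=\su(2)$
we thus obtain $I=[\fn,[\fn,\fk]]=0$. Hence $\fk=\mR$.

Let $\fn_a\subset\fn_\mC$ be the generalized eigenspace of $D$ for $ia$.
By (\ref{sym}), $[\fn_a,\fn_b]=0$ for $a\ne b$. Since $[\fn_0,D\fn_0]=0$,
we have $I_\mC=\sum_{a\ne0}[\fn_a,\fn_a]$. After rescaling $T$,
there are $X_1,X_2\in\fn_1$ with $X_3=[X_1,X_2]\ne0$.
The ideal $I$ is irreducible under $D$, so $I_\mC$ is spanned by $X_3,\bar X_3$
and $DX_3=2iX_3$. The spaces $\fn_a$ with $a\neq\pm1,\pm2$, and also the kernel of
the bracket on $\fn_1$, give with their conjugates ideals which do not contain $I$.
Hence they are zero. The space $\fn_2$ is central in $\fn_\mC$.
On $\fn_1$ we have $2[DX,Y]=D[X,Y]=2i[X,Y]$, so $D=i$ there.
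The real subalgebra determined by $T,X_1,X_2,\fn_2$ and their conjugates has an
invariant complement, given by the centralizer of $X_1,X_2$ in $\fn_1$
and its conjugate. By minimality, $\fn_1$ is spanned by $X_1,X_2$.

We put $\tau=\xi(T)$, $x=\xi(X_1)$, $y=\xi(X_2)$, $z=\xi(X_3)$ and $u=x+\bar x$.
We complete $X_3$ to a basis of $\fn_2$, and we denote by $v$ the vector
of the values of $\xi$ on the added elements. For the Lorentzian form
\[
Q/2=\tau u+|x|^2+|y|^2+|z|^2+|v|^2,
\]
equation (\ref{E}) gives
\[
x'=iux-\bar yz,\quad y'=iuy+(\tau+\bar x)z,\quad z'=2iuz,\quad v'=u\,\ell(z,v),
\]
where $\ell$ is complex linear. We eliminate $\tau$ by $Q=e$ and we substitute
\[
x=\rho\hat x,\qquad y=\rho^{2+2i}\hat y,\qquad z=\rho^{2i}\hat z,\qquad
v=\rho^{1+2i}\hat v .
\]
For $\hat u\ne0$, the new system is smooth in the scaled coordinates
and $\varepsilon$. At $\varepsilon=0$, with the hats omitted, it is
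\begin{align*}
\dot x&=(iu-1)x-\bar yz, & \dot y&=(iu-2-2i)y-|y|^2z/u,\\
\dot z&=2i(u-1)z, & \dot v&=u\,\ell(0,v)-(1+2i)v .
\end{align*}
The right-hand sides vanish at $x=(1+3i)/2$, $y=-2+i$, $z=1$, $v=0$.
By Lemma \ref{ode}, $\fg$ is singular. This contradiction proves $I=0$.

Finally, $\fn$ acts trivially on $[\fn,\fg]$, so it suffices to check
the Jordan blocks of $D|_V$. For $\su(2)$, $D$ is semisimple.
For $\fk=\mR$, the Jacobi identity gives $[[\fn,\fn],\fg]=0$.
Thus $V$ embeds into $\fn/[\fn,\fn]$, and Proposition \ref{aa} applies.
\qed

\section{The main result}
\begin{teor}\label{main}
Let $G$ be a connected Lie group. If each left-invariant Lorentzian metric on $G$
is light-like complete, then $\fg$ has the form {\rm(\ref{form})}.
The same is true for timelike completeness and for spacelike completeness.
\end{teor}
{\it Proof.}
The algebra $\fg$ is nonsingular for $e=0$, $-1$ or $1$, respectively.
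By Proposition \ref{basic}, no $\ad X$ has a nonzero real eigenvalue.
In particular, all semisimple subalgebras of $\fg$ are compact.

{\it Step 1. The root decomposition.}
Let $\fg=\fs\ltimes\fr$ be a Levi decomposition and let $\fn$ be the nilradical.
We recall that $[\fg,\fr]\subset\fn$, and that $\fn$ consists of the
$\ad$-nilpotent elements of $\fr$. Let $\ft$ be a maximal abelian subalgebra
of $\fs$. Let $\fc$ be a Cartan subalgebra of the centralizer of $\fs$ in $\fr$,
and let $\fc\oplus E_1$ be the Fitting decomposition of this centralizer. Then
\[
\fg=\fs\oplus\fc\oplus E,\qquad E=E_1\oplus[\fs,\fr]\subset\fn,
\]
and $E$ is invariant under $\fs\oplus\fc$.

Let $\fa$ be the Fitting null component of the nilpotent algebra
$\fd=\ft\oplus\fc$ in $\fg$. We have $\fa=\fd+\fn_0$ with $\fn_0=\fa\cap\fn$.
Adding an element of the nilpotent ideal $\fn_0$ does not change eigenvalues.
Hence $\fa$ is nilpotent, its weights on $\fg_\mC$ vanish on $\fn_0$,
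and its generalized weight spaces $\fg_\lambda$ are those of $\fd$.
So $\fa$ is a Cartan subalgebra. It has an invariant complement,
and therefore its step is at most 2. The same holds for $\fc$ and $\fn_0$.

For a root $\lambda\ne0$ we have
$\fg_\lambda=(\fg_\lambda\cap\fs_\mC)\oplus V_\lambda$, where
$V_\lambda=\fg_\lambda\cap\fr_\mC\subset\fn_\mC$.
Let $V$ be the real form of $\bigoplus V_\lambda$. Then $\fn=\fn_0\oplus V$.

{\it Step 2. Proportional roots.}
A root $\lambda$ takes no nonzero real value, so $\ker\lambda$ is a hyperplane
in $\fa$. Let $\fh$ be the Fitting null component of $\ker\lambda$ in $\fg$.
It has an invariant complement, so it is nonsingular. It contains $\fa$,
and $\fh_\mC$ contains $\fg_\mu$ for all $\mu\in\mR\lambda$.
Let $\fn'$ be the nilradical of $\fh$. The elements of $\ker\lambda$ are
$\ad$-nilpotent in $\fh$. They project to zero in the compact Levi factor of $\fh$,
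and so they lie in $\fn'$. The algebra $\fh/\fn'$ is the sum of a compact
semisimple and an abelian algebra, and the image of $\fa$ is its Cartan
subalgebra, of dimension 1. Hence $\fh=\fk\ltimes\fn'$ with $\fk=\mR$ or $\su(2)$.

Because $\fn\cap\fh\subset\fn'$, we have
$V_\lambda=[\fa,V_\lambda]\subset[\fn',\fh]_\mC$.
Proposition \ref{rank1} shows that $\lambda=i\alpha$ with $\alpha$ real,
that $V_\lambda$ commutes with $\fn'$, and consequently that
\begin{equation}\label{roots}
[V_\lambda,V_\mu]=0\quad(\mu\in\mR\lambda),\qquad
\ad T|_{V_\lambda}=\alpha(T)(i+N_\lambda)\quad(T\in\fa),
\end{equation}
where $N_\lambda^2=0$. In particular $[\fn_0,V]=0$ and $[V,V]\subset V$.

{\it Step 3. The algebra $V$ is abelian.}
Suppose that it is not. We have $[\fn,[\fn,\fn]]=[V,[V,V]]\ne[V,V]$,
because $V$ is nilpotent. We pass to the quotient of $\fg$ by this ideal and
keep the notation. There are still roots $\lambda,\mu$ with
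$[V_\lambda,V_\mu]\neq0$, and they are independent over $\mR$ by (\ref{roots}).
We choose $T\in\fd$ with $\lambda(T)=i=-\mu(T)$ and put $D=\ad T$.
The spectra of $D$ on $V_\lambda$ and on $V_\mu$ are disjoint, so there are
$Y\in V_\lambda$, $Z\in V_\mu$ with $[DY,Z]-[Y,DZ]\ne0$.
For $X=Y+Z+\bar Y+\bar Z$, this vector is the $\fg_{\lambda+\mu}$-component
of $[X,[X,T]]$. Moreover $(\ad X)^3=0$.

We choose a real form $\xi_0$ with $\xi_0([X,[X,T]])=-2$ which vanishes on $\fa$
and on all root spaces except $\fg_{\pm(\lambda+\mu)}$.
The operator $D$ is zero on these two spaces, by (\ref{roots}) and because it
is semisimple on $\fs$. Hence $\xi_0\circ\ad T=0$ and $\xi_0(X)=\xi_0(T)=0$.
The algebra $\fg/\fn$ has an invariant Euclidean product, and $T\notin\fn$.
By adding to $\xi_0$ a multiple of the form $\langle T,\cdot\rangle$ on $\fg/\fn$,
we achieve $\xi_0(T)=e$ and keep the other conditions.
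Proposition \ref{exact} and Lemma \ref{her} give a contradiction.

{\it Step 4. The module $E$.}
Now $V$ lies in the center of $\fn$, which is an ideal of $\fg$.
We have $E_1\subset V$, and $[\fs,\fr]$ is generated as an $\fs$-module
by $[\ft,\fr]\subset V$. Hence $E$ is abelian and $\fg=(\fs\oplus\fc)\ltimes E$.

Since $\ft$ acts semisimply, $N_\lambda=0$ whenever $\lambda|_\ft\ne0$.
For $T\in\fc$, the nilpotent part of $\ad T$ thus vanishes on $[\ft,\fr]$.
It commutes with $\ad\fs$, so it vanishes on $[\fs,\fr]$.
Therefore $[\fs,\fr]_\mC$ is a sum of $\fs$-modules on which $\fc$ acts
by imaginary scalars, and $\fs\oplus\fc$ preserves a Euclidean product
on $[\fs,\fr]$. On $E_1$, the algebra $\fs$ acts trivially.
By (\ref{roots}), the Jordan forms of the $N_\lambda$ split $E_1$ into
modules $W_\alpha$ and planes on which $\fc$ acts by infinitesimal rotations.
We define $E_0$ as the sum of these planes and $[\fs,\fr]$.
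\qed

In an algebra (\ref{form}), all operators $\ad X$ have imaginary eigenvalues.
In particular, every non-unimodular Lie group has an incomplete left-invariant
Lorentzian metric, which was proved in \cite{CF} in dimension 3.

We turn to the converse. We extend the forms $\alpha_j$ by zero to $\fs$ and $E$.
The case $m=0$ of the next proposition is essentially contained in \cite{EFSZ}.

\begin{prop}\label{conv}
Let $\fg$ have the form {\rm(\ref{form})}. If $m=0$, then $G$ has linear growth
and all its left-invariant metrics are complete. If $m>0$ and all $\alpha_j$ are
proportional, then every left-invariant metric with $Q(\alpha_1)\ne0$ is complete.
\end{prop}
{\it Proof.}
We put $\alpha=0$ or $\alpha=\alpha_1$, respectively.
Let $\xi'=\xi\circ\ad X$ for any curve $X=S+T+v$ in $\fs\oplus\fc\oplus E$.
The norm of $\xi|_{E_0}$ is constant. The norm of $\xi|_{W_{\alpha_j}}$ is at most
$C|\xi(0)|(1+|\int_0^t\alpha(X)|)$. A nilpotent algebra of skew-symmetric
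operators is abelian, so $[\fc,\fc]$ is central in $\fg$
and $\xi|_{[\fc,\fc]}$ is constant. For $Y=Y_1+Y_2$ with $Y_1\in\fs$ and
$Y_2\in\fc\cap\ker\alpha$, we have $[v,Y]\in E_0$ and
\[
\xi'(Y)=\xi([S,Y_1])+\xi([T,Y_2])+\xi([v,Y]).
\]
The first term is skew-symmetric for an invariant norm on $\fs^*$,
and the other two are bounded by $C|\xi(0)||X||Y|$. Altogether, for $t\ge0$,
\[
\bigl|\,\xi(t)|_{\ker\alpha}\bigr|\le C|\xi(0)|\Bigl(1+\int_0^t|X|\Bigr).
\]
For $m=0$ we have $\ker\alpha=\fg$, and this gives linear growth.
Now let $X=\xi^\sharp$. If $Q(\alpha)\ne0$, the constancy of $Q(\xi)$ gives
$|\xi|\le C(1+|\,\xi|_{\ker\alpha}|)$. So in both cases
$|\xi(t)|\le C(1+\int_0^t|\xi|)$, and Gronwall's inequality gives completeness.
\qed

\begin{cor}\label{split}
For a connected splittable Lie group $G$, in particular for the identity component
of a real algebraic group, the following are equivalent:
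\begin{itemize}
\item[\rm(i)] $\fg$ is tame;
\item[\rm(ii)] every pseudo-Riemannian manifold on which $G$ acts transitively
by isometries is geodesically complete;
\item[\rm(iii)] every left-invariant Lorentzian metric on $G$
is light-like complete.
\end{itemize}
\end{cor}
{\it Proof.}
Assume (i) and let $G/H$ carry an invariant metric. We transfer the scalar
product of $\fg/\fh$ to any complement of $\fh$, and we extend it orthogonally
by a positive definite product on $\fh$. For the resulting left-invariant metric,
$G\to G/H$ is a pseudo-Riemannian submersion. The horizontal geodesics are
complete by Proposition \ref{conv}, and they project onto the geodesics of $G/H$.
This gives (ii), and (ii) clearly implies (iii).

Assume (iii), so that $\fg$ has the form (\ref{form}). If $m>0$, we take
$T\in\fc$ with $\alpha_1(T)=1$. The nilpotent part of $\ad T$ acts on
$W_{\alpha_1}$ as $A-i$, whereas $\ad\fg$ acts there by real multiples of $A$.
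Since $G$ is splittable, this is impossible.
\qed

\section{Invariant metrics on non-splittable groups}
The smallest algebra (\ref{form}) which is not tame is
$\fg_5=\mR T\ltimes\mC^2$ with $\ad T|_{\mC^2}=A$.
The corresponding 5-dimensional group $G_5$ consists of the matrices
\[
\begin{pmatrix}
\exp(i\theta)&\theta\exp(i\theta)&v_1\\
0&\exp(i\theta)&v_2\\
0&0&1
\end{pmatrix},\qquad \theta\in\mR,\quad v_1,v_2\in\mC .
\]

\begin{prop}\label{g5}
All left-invariant pseudo-Riemannian metrics on $G_5$ are complete,
but $G_5\times G_5$ has a left-invariant metric with an incomplete
light-like geodesic.
\end{prop}
{\it Proof.}
The first statement follows from Proposition \ref{aa}.
On $\fg_5^*$ we use the coordinates $\tau,w,z$ given by $\tau=\xi(T)$ and
$\xi(v_1,v_2)={\rm Re}(wv_1+zv_2)$. On two copies of $\fg_5^*$ we take
the nondegenerate form
\[
Q=\tau_1^2-\tau_2^2+2\,{\rm Im}(\bar w_1w_2+\bar z_1z_2).
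\]
Equations (\ref{aaeq}) hold in each factor. They have solutions with
$w_j=\exp(i\theta_j)$ and $z_j=\theta_j\exp(i\theta_j)$, for which they become
\[
\theta_1'=\tau_1,\quad \theta_2'=-\tau_2,\quad
\tau_j'=-\frac{\partial}{\partial\theta_j}
\bigl((1+\theta_1\theta_2)\sin(\theta_2-\theta_1)\bigr).
\]
This system is satisfied by $\theta_1=\theta_2=\theta$ with
$\theta''=1+\theta^2$. Such a solution has $Q=0$ and blows up in finite time.
\qed

\begin{teor}\label{allsig}
If all left-invariant pseudo-Riemannian metrics on a connected Lie group
are complete, then its Lie algebra has the form {\rm(\ref{form})}
with all $\alpha_j$ proportional.
\end{teor}
{\it Proof.}
We apply Theorem \ref{main}. If two of the $\alpha_j$ are independent,
then $\fg_5\oplus\fg_5$ is a quotient of $\fg$. The incomplete solution from
Proposition \ref{g5} lifts to $\fg^*$, because the proof of Lemma \ref{her}
works in any signature.
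\qed

\begin{cor}\label{growth}
For any connected Lie group $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\fg$ is tame;
\item[\rm(ii)] $G$ has linear growth;
\item[\rm(iii)] $G$ has a primary bound;
\item[\rm(iv)] all left-invariant pseudo-Riemannian metrics on $G\times G$
are complete.
\end{itemize}
\end{cor}
{\it Proof.}
Sums of tame algebras are tame, so (i) implies (ii) and (iv) by
Proposition \ref{conv}. Clearly (ii) implies (iii).
If (iv) holds, then $\fg$ has the form (\ref{form}) by Lemma \ref{her} and
Theorem \ref{main}. For $m>0$, the algebra $\fg\oplus\fg$ would have
the quotient $\fg_5\oplus\fg_5$, which is impossible as above. So (iv) implies (i).

Assume (iii). Along a geodesic, Lemma \ref{euler} gives
$|\xi|\le C\varphi(r)$ and $|r'|\le C\varphi(r)$ for $r=|\gamma(t)|$.
Hence $r$ and $\xi$ are bounded on bounded intervals, as in \cite{EFSZ},
and $\fg$ has the form (\ref{form}). Suppose that $m>0$. We take $T\in\fc$ with
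$\alpha_1(T)=1$, and for $a>0$ we put $x_a=\exp(a,0)$,
where $(a,0)\in W_{\alpha_1}$. Since $\Ad(x_a)T=T-(ia,0)$, we have
$\|\Ad x_a\|\ge ca$. For $\theta\in2\pi{\mathbb Z}$, the group commutator of
$\exp(\theta T)$ and $\exp(0,b)$ is $x_{\theta b}$. Hence $|x_a|\le C(1+\sqrt a)$.
The function $a\mapsto|x_a|$ is continuous and unbounded, so it takes all large
values. Thus $\varphi(r)\ge cr^2$ for all large $r$, which contradicts (iii).
\qed

A tame algebra embeds into $\fc\oplus((\fs\oplus\fc/[\fc,\fc])\ltimes E_0)$.
Hence Corollary \ref{growth} shows that the list in \cite{EFSZ} is complete up to
local isomorphism, and that every group with a primary bound has a linear one.
The group $G_5$ has no primary bound, and all its left-invariant metrics are
complete. This answers the questions (a), (b) and (c).

If $\fg$ has the form (\ref{form}) with $m>0$ and $\dim\fg\le7$, then $m=1$ and
$\fs=0$. The ideal $\ker\alpha_1$ is then the direct sum of $W_{\alpha_1}$ and
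of an abelian ideal of dimension at most 2, and Proposition \ref{aa} applies.
So, up to dimension 7, the form (\ref{form}) is necessary and sufficient
for the completeness of all left-invariant metrics.
For $m>0$ in higher dimensions, two questions are not decided here in general.
If the $\alpha_j$ are proportional, it is the completeness of the metrics
with $Q(\alpha_1)=0$. If they are not, it is whether an incomplete metric
can be chosen Lorentzian.

\end{document}
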